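\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bs}{\backslash}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
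\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Oldforms for reductive groups]
{Local oldforms for $p$-adic reductive groups: \\ Rationality and growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study local oldforms for an arbitrary connected reductive $p$-adic group.
Along any definable tower of compact open subgroups,
the dimensions of the fixed spaces satisfy one linear recurrence,
which is common to all irreducible representations and starts at a level linear in the depth.
We also determine which quasi-split subgroups can give towers of polynomial growth, as in the theory of Atkin--Lehner.
For the split groups $\Sp_{2n}$ ($n \geq 3$), $F_4$, $E_6$, $E_7$ and $E_8$,
we show that no choice of compact open subgroups has such growth.
The tools are the Schneider--Stuhler complex, $p$-adic integration, and the classification of spherical subgroups.
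\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The theory of Atkin--Lehner \cite{AL}, in the local form due to Casselman \cite{Ca}, has two halves.
A generic representation of $\GL_2$ has a unique line of fixed vectors at its minimal level, spanned by the \emph{newform}.
The fixed vectors of higher level, the \emph{oldforms}, are obtained from this line by commuting level raising operators.
Jacquet--Piatetski-Shapiro--Shalika \cite{JPSS} and Reeder \cite{Re} proved both halves for $\GL_n$.
For a generic representation $\pi$ of conductor $c(\pi)$, their results give
\begin{equation}\label{gl}
\sum_{m \geq 0} \dim(\pi^{K_1(\pp^m)})\, t^m = \frac{t^{c(\pi)}}{(1-t)^n}.
\end{equation}
Later work has proceeded one family of groups at a time, each with its own compact subgroups:
\begin{itemize}
\item
$\mathrm{PGSp}_4$ and $\SO_{2n+1}$ were studied by Roberts--Schmidt \cite{RS}, Gross \cite{G}, Tsai \cite{Ts} and Cheng \cite{Ch2};
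\item
$\U_{2n+1}$ was studied by Atobe--Oi--Yasuda \cite{AOY} and Cheng \cite{Ch1}; and
\item
$\U_{2n}$ was studied by Atobe \cite{At}.
\end{itemize}
The last case has a new feature.
Atobe obtains multiplicity one for his groups $K_{2m}^W$ only after passing to the Fourier--Jacobi module,
and he points out that his method gives no estimate for $\dim(\pi^{K_{2m}^W})$ itself.
This leads to two questions.
What remains of \eqref{gl} for an arbitrary group and arbitrary congruence subgroups?
And which groups admit a theory as simple as the one for $\GL_n$?
We answer the first question in general, and the second one for split groups.
\vskip 10pt

Let $G$ be a connected reductive group over a finite extension $F$ of $\Q_p$, with residue field of order $q$.
We write $G(r)$ for its principal congruence subgroups.
For $\pi \in \Irr(G)$, let $r(\pi)$ be the least $r \geq 1$ with $\pi^{G(r)} \not= 0$.
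It differs from the depth of $\pi$ by a bounded amount.
A \emph{tower} is a decreasing sequence $(K_m)_{m \geq 0}$ of compact open subgroups
which is definable in the sense of Section \ref{sec.def}.
For example, this holds if $K_m$ is cut out by congruences whose exponents are linear in $m$.
An algebraic subgroup $H \subset G$ gives the tower $K_m^H = H(\oo)G(m)$.

\begin{thm}[Theorem \ref{rat}]\label{main1}
For any tower $(K_m)$ in $G$, there are a constant $C$ and a polynomial $Q(t) = \prod_i(1-q^{a_i}t^M)$
such that, for every $\pi \in \Irr(G)$,
\[
\sum_{m \geq 0} \dim(\pi^{K_m})\, t^m = \frac{A_\pi(t)}{Q(t)},
\qquad A_\pi \in \Z[t], \quad \deg A_\pi \leq C\, r(\pi).
\]
In particular, if $\pi^{K_m} \not= 0$ for some $m$, then this happens for some $m \leq C\, r(\pi)$.
\end{thm}

No genericity, temperedness, or condition on $p$ is needed.
The polynomial $Q$ takes the place of the level raising operators, and $A_\pi$ takes the place of the newform.
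Call the tower \emph{polynomial} if $\dim(\pi^{K_m})$ is bounded by a polynomial in $m$ for each $\pi$.
Such a bound holds whenever the oldforms of level $m$ come from finitely many vectors
by monomials of degree $O(m)$ in finitely many commuting operators.
Our second result says that it holds only rarely.

\begin{thm}[Theorems \ref{class} and \ref{gap}]\label{main2}
Let $G$ be quasi-split and absolutely almost simple.
\begin{enumerate}
\item
Let $H$ be a proper connected quasi-split subgroup.
If $(K_m^H)$ is polynomial, then over $\overline{F}$, up to isogeny and automorphisms, $(G,H)$ is one of
\[
(\SL_{n+1}, \GL_n), \quad (\SL_{n+1}, P_{n,1}), \quad (\SO_{n+1}, \SO_n),
\]
where $P_{n,1}$ is the stabilizer of a hyperplane.
The split forms of these pairs do give polynomial towers.
\item
Suppose that $G$ is split of type $C_n$ $(n \geq 3)$, $F_4$, $E_6$, $E_7$ or $E_8$.
Then there are $c, \delta > 0$ such that
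\[
\dim(\pi^K) \geq c \cdot \vol(K)^{-\delta}
\]
for every compact open subgroup $K$ and every unramified principal series $\pi$.
For the split groups of all other types, there are no such constants.
\end{enumerate}
\end{thm}

\begin{rem}
\begin{enumerate}
\item
The pairs in Theorem \ref{main2} (1) are the ones which underlie the subgroups of \cite{JPSS}, \cite{G} and \cite{AOY}.
The tower $(K_{2m}^W)$ of \cite{At} obeys Theorem \ref{main1} but is not polynomial (Corollary \ref{unitary}).
Hence the full spaces $\pi^{K_{2m}^W}$ cannot satisfy a formula like \eqref{gl}.

\item
Let $f$ be a Siegel cusp eigenform of degree $n \geq 3$ and level one, whose component at $p$ is a full principal series.
By Theorem \ref{main2} (2), for every congruence subgroup $\Gamma$ of $p$-power level,
the span of the rational translates of $f$ contains $\gg [\Sp_{2n}(\Z):\Gamma]^\delta$ independent forms for $\Gamma$.
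In degree two, the number of paramodular oldforms of level $p^m$ is only $O(m^2)$ by \cite{RS}.

\item
We do not compute $Q$, $C$ or $\delta$, and we do not prove any multiplicity one statement.
Theorem \ref{main2} does not exclude theories which use characters of $K$, or twisted Jacquet modules as in \cite{At}.
\end{enumerate}
\end{rem}

For principal congruence subgroups, the rationality in Theorem \ref{main1}
follows from the local character expansion of Howe and Harish-Chandra (see \cite{HV}).
For supercuspidal representations of $\GL_n$, the relation between conductor and depth is due to Lansky--Raghuram \cite{LR},
and it shows that a linear bound in $r(\pi)$ is best possible.
A general tower does not shrink to the identity, so we argue on the building instead.
We start from the character formula which Meyer--Solleveld \cite{MS1, MS2} obtained from the complex of Schneider--Stuhler \cite{SS}.
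It writes $\dim(\pi^{K_m})$ as a finite linear combination of volumes, where only the coefficients depend on $\pi$.
To these volumes we apply the method of Denef \cite{D}.
Kionke--Klopsch \cite{KK} used this method for another series, the zeta function of an induced representation of a compact $p$-adic group.
The point here is to control, uniformly in $\pi$, where the recurrence starts.
We do this twice, first for the size of the relevant part of the building and then for the level.
\vskip 10pt

Theorem \ref{main2} is about the number of orbits on the flag variety.
This number can grow exponentially in $m$ even if $H$ has finitely many orbits over $\overline{F}$.
Onn--Prasad--Vaserstein \cite{OPV} found this for a Borel subgroup of $\GL_3$.
Lemma \ref{key} gives a general reason: near a small orbit of $H$, the count reduces to one for a linear action of a torus.
The reductive pairs which survive also occur in the classification of bounded branching multiplicities for Lie groups \cite{Kr1, KO}.
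To pass from algebraic subgroups to all compact open subgroups, we use the approximation principle of Finis--Lapid \cite{FL}.
\vskip 10pt

Section \ref{sec.statement} contains the precise statements.
Theorem \ref{main1} is proven in Section \ref{sec.rat},
and the two parts of Theorem \ref{main2} in Sections \ref{sec.poly} and \ref{sec.gap}, respectively.

\subsection*{Notation}
We write $\oo$, $\pp$, $\varpi$ and $\ord$ for the ring of integers of $F$, its maximal ideal, a uniformizer and the normalized valuation.
The letter $G$ also stands for $G(F)$, and $\Irr(G)$ is the set of its irreducible smooth complex representations up to equivalence.
Fix a Haar measure on $G$ and an embedding $G \subset \GL_d$.
For an algebraic subgroup $H$, put $H(\oo) = H(F) \cap \GL_d(\oo)$.
Put $G(r) = \{g \in G(\oo) \mid g \equiv 1 \bmod \pp^r\}$.
We call $H$ quasi-split if its reductive quotient is, and we write $\rk(H)$ for its absolute rank.
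The notation $f \ll g$ means $f = O(g)$.

\section{Statement of the main theorems}\label{sec.statement}

\subsection{Definable sets}\label{sec.def}
A subset of $F^a$ is \emph{definable} if it is subanalytic in the sense of \cite{DD, Cl2}.
That is, it is given by a first-order formula built from the field operations and from power series converging on powers of $\oo$.
A subset of $F^a \times \Z^b$ is definable if its inverse image in $F^a \times (F^\times)^b$ under $\ord$ is.
This class is closed under Boolean operations and under quantifiers over $F$ and $\Z$.
It contains the sets given by linear inequalities among integer variables and valuations of polynomials.
It also contains all compact analytic submanifolds.

\subsection{Towers}
A \emph{tower} is a sequence $K_0 \supset K_1 \supset \cdots$ of compact open subgroups of $G$
such that $\{(g,m) \mid g \in K_m\}$ is definable.
The groups $K_m^H = H(\oo)G(m)$ form a tower for any algebraic subgroup $H$.
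After restriction of scalars to $\Q_p$, one may even replace $H(\oo)$ by an arbitrary closed subgroup of $G(\oo)$.
\par

Let $P$ be a minimal parabolic subgroup of $G$, and set
\[
\nu(K) = |K \bs G/P|.
\]
If $\pi$ is induced from an unramified character of $P$, then $\dim(\pi^K) = \nu(K)$.
We often use that $\nu$ is invariant under conjugation, and that
\begin{equation}\label{index}
\nu(K) \leq \nu(K') \leq [K:K'] \cdot \nu(K) \quad \text{for } K' \subset K.
\end{equation}

\begin{thm}\label{rat}
Let $(K_m)$ be a tower in a connected reductive group $G$.
There are integers $C, M \geq 1$ and $a_1, \dots, a_k \geq 0$ such that the following hold for all $\pi \in \Irr(G)$.
\begin{enumerate}
\item
The series
\[
A_\pi(t) = \prod_{i=1}^k (1-q^{a_i}t^M) \cdot \sum_{m \geq 0} \dim(\pi^{K_m})\, t^m
\]
is a polynomial of degree at most $C\, r(\pi)$.
\item
If $\pi^{K_m} \not= 0$ for some $m$, then the least such $m = m(\pi)$ satisfies
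\[
C^{-1} r(\pi) - 1 \leq m(\pi) \leq C\, r(\pi).
\]
\item
Let $l$ be the semisimple $F$-rank of $G$. Then
\[
\dim(\pi^{K_m}) \ll (m+1)^l\, \nu(K_m),
\]
with an implied constant depending on $\pi$.
\item
Suppose that $G \subset \GL_d$ is split reductive over $\Z$, that $H \subset G_\Q$ is an algebraic subgroup,
and that $K_m = K_m^H \subset G(\Q_p)$.
Then $C$, $M$ and the $a_i$ can be chosen independently of $p$.
\end{enumerate}
\end{thm}

Part (4) has a global meaning.
Suppose that an irreducible admissible representation of $G(\mathbb{A}_f)$ has a nonzero vector fixed by the principal congruence subgroup $K(N)$,
and also one fixed by $H(\widehat{\Z})$.
Then it has one fixed by $H(\widehat{\Z})K(N^C)$.

\subsection{Growth}
By Theorem \ref{rat} (3), a tower is polynomial if and only if $\nu(K_m)$ is bounded by a polynomial in $m$.
In this case one can take all $a_i = 0$,
so that $\dim(\pi^{K_m})$ is a quasi-polynomial in $m$ for $m > C\, r(\pi)$.

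\begin{thm}\label{class}
Let $G$ be quasi-split and absolutely almost simple, and let $H$ be a proper connected quasi-split subgroup.
\begin{enumerate}
\item
If $(K_m^H)$ is polynomial, then over $\overline{F}$, up to isogeny and automorphisms, $(G,H)$ is
$(\SL_{n+1}, \GL_n)$, $(\SL_{n+1}, P_{n,1})$ or $(\SO_{n+1}, \SO_n)$.
\item
For the split forms of these pairs, $(K_m^H)$ is polynomial.
\end{enumerate}
\end{thm}

\begin{thm}\label{gap}
For a split almost simple group $G$, the following are equivalent.
\begin{enumerate}
\item
There is $\delta > 0$ such that $\nu(K) \gg \vol(K)^{-\delta}$ uniformly for all compact open subgroups $K \subset G$.
\item
The type of $G$ is $C_n$ $(n \geq 3)$, $F_4$, $E_6$, $E_7$ or $E_8$.
\end{enumerate}
\end{thm}

\section{Rationality}\label{sec.rat}
This section is devoted to Theorem \ref{rat}.
A change of the embedding $G \subset \GL_d$ changes $r(\pi)$ by a bounded amount, so we assume that $K_0 \subset G(\oo)$.

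\subsection{Volumes of definable families}
We need three results from $p$-adic model theory.

\begin{thm}[\cite{Cl1, Cl2}]\label{model}
\begin{enumerate}
\item
Definable subsets of $\Z^b$ are Presburger sets.
Hence a definable $\Z$-valued function on a subset of $\Z^b$ has at most linear growth.
\item
Let $(Z_x)_{x \in X}$, with $X \subset F^a$, be a definable family of subsets of $G \times G$ of finite volume.
Then $\vol(Z_x)$ is a polynomial in finitely many functions $\ord(h_i(x))$ and $|h_i(x)|$,
where the $h_i \colon X \rightarrow F^\times$ are definable.
\item
Let $h_i(x,z)$ be finitely many definable functions on a definable subset of $F^a \times F$.
This subset is a finite disjoint union of graphs $z = \gamma(x)$ and of cells
\[
\{(x,z) \mid x \in X',\; |\alpha(x)| < |z-\gamma(x)| < |\beta(x)|,\; z-\gamma(x) \in \lambda (F^\times)^n\}
\]
on which $|h_i(x,z)| = |\delta_i(x)| \cdot |(z-\gamma(x))/\lambda|^{e_i/n}$ with $e_i \in \Z$.
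Here, all the data are definable, and either inequality may be absent.
\end{enumerate}
\end{thm}

In \cite{Cl2}, part (2) is stated for integrals over affine space.
Our form follows by writing an invariant volume form of $G$ in finitely many definable charts.
\par

A polynomial $Q(t) = \sum_j b_jt^j$ is \emph{standard} if it is a product of factors $1-q^at^M$ with $a \in \Z$ and a common $M$.
Finitely many standard polynomials always divide a single one.
A sequence $(x_m)$ is \emph{$Q$-recurrent from $m_0$} if $\sum_j b_jx_{m-j} = 0$ whenever $m - \deg Q \geq m_0$.

\begin{lem}\label{rec}
Let $Y$ be a compact open subgroup of $G$ containing $G(s_0)$, where $s_0 \geq 1$.
Let $\Phi(y,s,k,m)$ be the volume function of a definable family of subsets of $G \times G$ of finite volume,
with $y \in Y$, $s \geq s_0$ and $k,m \geq 0$.
Assume that it depends on $y$ only through the coset $yG(s)$.
Then there are a standard polynomial $Q$ and an integer $C$ such that,
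for all $(y,s,k)$, the sequence $m \mapsto \Phi(y,s,k,m)$ is $Q$-recurrent from $C(s+k)$.
\end{lem}
\begin{proof}
Write $s = \ord(z_1)$, $k = \ord(z_2)$, $m = \ord(z)$ and $x = (y,z_1,z_2)$.
Express $\Phi$ through functions $h_i(x,z)$ as in Theorem \ref{model} (2), and apply Theorem \ref{model} (3) to them.
Let $M$ be a common multiple of the integers $n$ which occur, and put
\[
\Delta_i(x,z) = \ord(h_i(x,\varpi^Mz)) - \ord(h_i(x,z)).
\]
Fix $x$. If $z \not= 0$ is small enough, then $(x,z)$ and $(x,\varpi^Mz)$ lie in the same cell.
There, $\Delta_i(x,z)$ is $0$ if $\gamma(x) \not= 0$, and is $e_iM/n$ if $\gamma(x) = 0$.
Let $D$ be the finite set of all these values.
Then there is a least integer $\mu(x) \geq 0$ such that
\[
\Delta_i(x,\varpi^Mz) = \Delta_i(x,z) \in D
\quad \text{for all $i$ and all $z \not= 0$ with $\ord(z) \geq \mu(x)$}.
\]
This is a first-order condition, so $\mu$ is definable.
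Along a progression $m = m_0+Mj$ with $m_0 \geq \mu(x)$, each $\ord(h_i(x,\varpi^m))$ is linear in $j$ with slope in $D$.
Hence $\Phi$ is a linear combination of terms $j^bq^{aj}$, where the integers $|a|$ and $b$ are bounded independently of $x$.
Thus there is one standard $Q$ such that $\Phi$ is $Q$-recurrent from $\mu(x)$ for every $x$.
\par

Write $x \sim x'$ if $x$ and $x'$ give the same $s$, $k$ and $yG(s)$.
Equivalent parameters give the same sequence, and there are finitely many classes for each $(s,k)$.
Therefore we may replace $\mu(x)$ by the finite number
\[
\mu'(s,k) = \max_x \min_{x' \sim x} \mu(x'),
\]
where $x$ runs over the parameters above $(s,k)$.
The function $\mu'$ is definable, and Theorem \ref{model} (1) gives $\mu'(s,k) \leq C(s+k)$.
\end{proof}

\subsection{The Schneider--Stuhler complex}\label{sec.SS}
Let $\BB$ be the reduced building of $G$.
Let $G^1$ be the intersection of the kernels of $|\chi|$ for the $F$-rational characters $\chi$ of $G$.
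It is definable, contains all compact subgroups, and acts properly on $\BB$.
Choose a finite set $\Sc$ of representatives for the $G^1$-orbits of facets.
For a facet $\sigma$, let $G_\sigma$ be its stabilizer in $G^1$,
and let $\ep_\sigma \colon G_\sigma \rightarrow \{\pm1\}$ be the orientation character.
\par

For each integer $e \geq 0$, Schneider--Stuhler \cite[Chapter I]{SS} define compact open subgroups $U_\sigma^{(e)}$.
They fix $\sigma$ pointwise, and $U_{g\sigma}^{(e)} = gU_\sigma^{(e)}g^{-1}$.
Fix $c \geq 1$ so large that $G(c)$ lies in an Iwahori subgroup and
\begin{equation}\label{compare}
G(e+c) \subset U_\sigma^{(e)} \subset G(e-c) \quad \text{for } \sigma \in \Sc,\; e > c.
\end{equation}
\par

For $R \geq 0$, let $\Sigma_R \subset \BB$ be the set of fixed points of $G(R+c)$.
It is convex and $K_0$-stable, and it is a subcomplex because $G(R+c)$ preserves types.
For $g \in G^1$ and $\sigma \in \Sc$, we have
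\begin{equation}\label{ball}
g\sigma \subset \Sigma_R \iff g^{-1}G(R+c)g \subset G_\sigma.
\end{equation}
This condition is definable in $(g,R)$.
Taking logarithms, we see that it implies $\|\mathrm{Ad}(g^{-1})\| \ll q^R$.
By the Cartan decomposition, $\Sigma_R$ lies within distance $O(R+1)$ of a fixed vertex.
Thus the $\Sigma_R$ are finite complexes, and they increase to $\BB$.
\par

For a smooth representation $(\pi,V)$ and a fixed $e$, put $V_R = \sum_x V^{U_x^{(e)}}$,
where $x$ runs over the vertices of $\Sigma_R$.
The following holds for any convex subcomplex.

\begin{thm}[{\cite[Theorem 2.4]{MS1}}]\label{MS}
The oriented chain complex of $\Sigma_R$ with coefficients $\tau \mapsto V^{U_\tau^{(e)}}$ is a resolution of $V_R$.
\end{thm}

Now let $\pi \in \Irr(G)$, and take $e = r(\pi)+c$ and $s = r(\pi)+2c$.
By \eqref{compare}, the union of the $V_R$ is a nonzero $G$-stable subspace, so it is $V$.
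For $\sigma \in \Sc$ and $y \in G_\sigma$, define
\[
\Phi_\sigma(y,s,m,R) =
\vol\{(g,y') \in G^1 \times yG(s) \mid g\sigma \subset \Sigma_R,\; gy'g^{-1} \in K_m\}.
\]
Regarded as a function of all $s > 2c$, it does not involve $\pi$.
By \eqref{ball}, it satisfies the assumptions of Lemma \ref{rec}.

\begin{prop}\label{formula}
There are complex numbers $\theta_\sigma(y)$, depending on $\pi$ but not on $m$ or $R$, such that
\[
\vol(K_m) \dim(V_R^{K_m}) = \sum_{\sigma \in \Sc}\; \sum_{y \in G_\sigma/G(s)} \theta_\sigma(y)\, \Phi_\sigma(y,s,m,R).
\]
\end{prop}
\begin{proof}
The resolution in Theorem \ref{MS} consists of finite dimensional representations of $K_m$.
Integrating the alternating sum of their characters, we see that the left hand side is
\[
\sum_{\tau \subset \Sigma_R} (-1)^{\dim \tau} \int_{K_m \cap G_\tau} \ep_\tau(k)\, \tr(k \mid V^{U_\tau^{(e)}})\, dk.
\]
Write $\tau = g\sigma$ and $k = gy'g^{-1}$, and replace the sum over $g \in G^1/G_\sigma$ by an integral.
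This gives the assertion with
\[
\theta_\sigma(y) = (-1)^{\dim\sigma}\, \vol(G_\sigma)^{-1} \ep_\sigma(y)\, \tr(y \mid V^{U_\sigma^{(e)}}),
\]
which is right $G(s)$-invariant by \eqref{compare}.
\end{proof}

\subsection{Proof of Theorem \ref{rat} (1) and (2)}
We first let $R$ vary.
By Lemma \ref{rec} and Proposition \ref{formula}, there are $Q_1$ and $C_1$, independent of $\pi$ and $m$,
such that $R \mapsto \dim(V_R^{K_m})$ is $Q_1$-recurrent from $C_1(s+m)$.
Since $\pi$ is admissible, this sequence is eventually equal to $\dim(V^{K_m})$.
Its first difference is $Q_1$-recurrent from the same point and is eventually zero.
Running the recurrence backwards, we find that the difference vanishes from that point on.
Hence
\begin{equation}\label{radius}
V^{K_m} \subset V_R \quad \text{for } R = C_1(s+m).
\end{equation}
\par

Next we apply Lemma \ref{rec} in the variable $m$ to $\Phi_\sigma(y,s,m,C_1(s+m))$, with $k=0$.
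By \eqref{radius} and Proposition \ref{formula}, there are $Q_2$ and $C_2$, independent of $\pi$,
such that $\vol(K_m)\dim(V^{K_m})$ is $Q_2$-recurrent from $C_2s$.
\par

We have to remove the factor $\vol(K_m)$.
It is eventually recurrent for a standard polynomial, again by Lemma \ref{rec}.
So for a suitable $M$, the index $[K_m:K_{m+M}]$ tends to a power of $q$ on each residue class modulo $M$.
For large $m$, this index is a power of $p$, because the image of $K_m$ in $G(\oo)/G(1)$ stabilizes.
Hence it is eventually equal to its limit $q^a$.
Since $\vol(K_m)$ is monotone, $a$ is the same for all residue classes.
After enlarging $M$ and $Q_2$, we may assume that $Q_2$ is standard for this $M$.
Then $Q(t) = Q_2(q^{a/M}t)$ is standard, and $\dim(V^{K_m})$ is $Q$-recurrent from a point which is $O(r(\pi))$.
In other words, $Q(t)\sum_m \dim(V^{K_m})t^m$ is a polynomial of degree $O(r(\pi))$.
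\par

By Fatou's lemma, the reciprocal poles of a rational power series with integer coefficients are algebraic integers.
So the factors of $Q$ with a negative exponent can be dropped. This proves (1).
\par

If $A_\pi \not= 0$, then $m(\pi)$ is its order of vanishing at $t=0$, and so $m(\pi) \leq \deg A_\pi$.
On the other hand, the least $r \geq 1$ with $G(r) \subset K_m$ is a definable function of $m$.
By Theorem \ref{model} (1), we get $r(\pi) \ll m(\pi)+1$. This proves (2).

\subsection{Proof of Theorem \ref{rat} (3)}
Let $o$ be a special vertex, so that $G = G_oP$.
The group $K = K_m \cap G_o$ has bounded index in $K_m$.
Take $R$ as in \eqref{radius}.
Then $V^{K_m}$ is the sum of the images of the spaces $V^{U_x^{(e)}}$ under averaging over $K_m$,
where $x$ runs over representatives for the $K$-orbits of vertices in $\Sigma_R$.
The dimensions of these spaces are bounded in terms of $\pi$, so it suffices to count the orbits.
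\par

Let $\mathcal{C}$ be the closed sector with apex $o$ in the direction of $P$.
It is fixed pointwise by $P \cap G_o$, and $\BB = G_o\mathcal{C}$.
Hence the vertices of $\Sigma_R$ lie in $O((R+1)^l)$ orbits $G_ox$ with $x \in \mathcal{C}$.
Each of them contains at most $|K \bs G_o/(P \cap G_o)| = \nu(K)$ orbits of $K$.
Now (3) follows from \eqref{index}.

\subsection{Proof of Theorem \ref{rat} (4)}
By (1) and (2), we may discard finitely many primes.
We repeat the argument in the Denef--Pas language \cite{Pas}, choosing $\Sc$ among the faces of the standard alcove.
The groups $G^1$, $G(m)$ and $K_m^H$ are defined by formulas independent of $p$.
So are the $G_\sigma$, being finite unions of Iwahori double cosets.
The constant $c$ does not depend on $p$.
Since $H$ is smooth over $\Z_p$ for large $p$, we have $[K_m^H:K_{m+1}^H] = p^{\dim G/H}$ for $m \geq 1$.
Thus we only need the exponents of $Q$ and the constant $C$ in Lemma \ref{rec} to be independent of $p$.
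\par

Write $x = (y,s,k)$.
By the uniform integration theorem (see \cite[Section 4]{CGH}), for all large $p$,
the function $\Phi(x,m)$ is a fixed finite sum of terms
\[
\rho(p) \cdot |Y_{x,m}(\mathbb{F}_p)| \cdot p^{\alpha_0(x,m)} \prod_{j \geq 1} \alpha_j(x,m).
\]
Here, $\rho$ is a rational function, the $\alpha_j$ are definable $\Z$-valued functions,
and $Y_{x,m}$ is a definable family of sets over the residue field.
By the quantifier elimination of \cite{Pas}, the formulas for $Y_{x,m}$ and for the graphs of the $\alpha_j$
involve the integer variables only through finitely many Presburger conditions
on these variables and on valuations of polynomials in $y$.
Hence there are $M$ and a finite set $D$, independent of $p$ and $x$, such that for all large $m$,
\[
Y_{x,m+M} = Y_{x,m}, \qquad
\alpha_j(x,m+2M)-\alpha_j(x,m+M) = \alpha_j(x,m+M)-\alpha_j(x,m) \in D.
\]
This gives the exponents of $Q$.
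Let $\mu(x)$ be the least point from which these conditions hold, and define $\mu'(s,k)$ as before.
It is given by one formula for all large $p$.
By quantifier elimination again, it is one of finitely many Presburger functions.
This gives a uniform $C$, and finishes the proof of Theorem \ref{rat}.

\section{Polynomial towers}\label{sec.poly}
From now on, $G$ is quasi-split and $\XX$ is its flag variety.
Thus $\nu(K)$ is the number of $K$-orbits on $\XX(F)$.
Our aim in this section is Theorem \ref{class}.

\subsection{A criterion for exponential growth}
Say that $H$ is \emph{exponential} if $\nu(K_m^H) \gg q^{\delta m}$ for some $\delta > 0$.
Any subgroup of an exponential subgroup is exponential.
Recall that $H$ is \emph{spherical} if it has a dense orbit on $\XX_{\overline{F}}$.
All our lower bounds come from the next lemma, whose proof is postponed to Section \ref{sec.key}.

\begin{lem}\label{key}
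A connected $F$-subgroup $H \subset G$ is exponential in each of the following cases:
\begin{enumerate}
\item[(a)] $H$ is not spherical;
\item[(b)] $H$ contains a unipotent $F$-subgroup $U$ with $\dim H - \dim U < \dim \XX$.
\end{enumerate}
\end{lem}

\begin{cor}\label{unitary}
Let $K_{2m}^W \subset \U_{2n}$ be the groups of \cite{At}.
For an unramified principal series $\pi$, the dimension of $\pi^{K_{2m}^W}$ grows exponentially in $m$.
\end{cor}
\begin{proof}
Let $J$ be the Jacobi group, that is, the stabilizer of the first basis vector, which is isotropic.
By definition, $K_{2m}^W$ fixes this vector modulo $\pp^m$. Since $J$ is smooth over $\oo$, we have $K_{2m}^W \subset K_m^J$.
The reductive quotient of $J$ is $\U_{2n-2}$.
So a maximal unipotent subgroup $U$ of $J$ satisfies
\[
\dim J - \dim U = (n-1)(2n-1) < n(2n-1) = \dim\XX. \qedhere
\]
\end{proof}

\subsection{Symplectic and exceptional groups}
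We will use the following fact on root systems.
If $P'$ is a proper parabolic subgroup of an absolutely almost simple group $G$, then
\begin{equation}\label{par}
\dim G/P' \geq \rk(G),
\end{equation}
with equality only if $G$ is of type $A$ and $P'$ is the stabilizer of a line or of a hyperplane.
We also use the classification of $p$-adic groups \cite{Ti}.
In particular, an anisotropic absolutely almost simple group is isogenous to $\SL_1(D)$ for a central division algebra $D$.

\begin{prop}\label{all}
Let $G$ be split and simply connected, of one of the types in Theorem \ref{gap} (2).
Then every proper connected $F$-subgroup $H$ is exponential.
\end{prop}
\begin{proof}
A proper parabolic subgroup satisfies Lemma \ref{key} (b), since \eqref{par} is strict.
By the theorem of Borel--Tits, any non-reductive $H$ lies in a proper parabolic $F$-subgroup.
So, by Lemma \ref{key} (a), we may assume that $H$ is reductive and spherical.
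Then $H_{\overline{F}}$ is in Kr\"amer's list \cite{Kr2}.
Let $U$ be the unipotent radical of a minimal parabolic $F$-subgroup of $H$.
We check that $\dim U > \dim H - \dim\XX$.
\par

Let $G = \Sp_{2n}$, so that $\dim\XX = n^2$.
The list consists of $\Sp_{2a} \times \Sp_{2b}$ with $a+b=n$, of $\Sp_{2n-2} \times \mathbb{G}_m$, and of $\GL_n$.
In the first case, the two summands of the standard representation are either defined over $F$ or conjugate over a quadratic extension.
Hence $H$ is quasi-split, and $\dim H - \dim U = a^2+b^2+n < n^2$ for $n \geq 3$.
In the second case, $H$ lies in an $F$-subgroup of the first kind.
In the third case, $\dim H = n^2$, and $H$ is $\GL_n$ or the unitary group of a hermitian space of dimension $n \geq 3$.
Such a group is isotropic, so $\dim U > 0$.
\par

For the exceptional groups, the list is as follows, where $T_1$ is a torus of rank one.
\[
\begin{array}{c|c|c|c}
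G & H & \dim H - \dim\XX & \dim U \geq \\ \hline
F_4 & B_4;\;\; C_3A_1 & 12;\;\; 0 & 15;\;\; 1 \\
E_6 & F_4;\;\; D_5T_1;\;\; D_5;\;\; C_4;\;\; A_5A_1 & 16;\;\; 10;\;\; 9;\;\; 0;\;\; 2 & 24;\;\; 13;\;\; 13;\;\; 1;\;\; 5 \\
E_7 & E_6T_1;\;\; D_6A_1;\;\; A_7 & 16;\;\; 6;\;\; 0 & 30;\;\; 10;\;\; 1 \\
E_8 & E_7A_1;\;\; D_8 & 16;\;\; 0 & 27;\;\; 1
\end{array}
\]
We explain the last column.
By \cite{Ti}, a $p$-adic group of type $F_4$ is split,
and the largest anisotropic kernels in types $B_4$, $D_5$ and $E_6$ are $A_1$, $A_1A_3$ and $A_2A_2$, respectively.
This gives the entries $24$, $15$, $13$ and $30$.
The other entries only require that the first simple factor of $H$ be isotropic.
This is automatic unless the factor is $A_5 \subset E_6$ or $A_7 \subset E_7$.
\par

Suppose that one of these is isogenous to $\SL_1(D)$, with $D$ of degree $6$ or $8$, respectively.
The $27$-dimensional representation of $E_6$ and the adjoint representation of $E_7$ are defined over $F$.
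The former contains $\wedge^2$ of $\SL_6$, or its dual, with multiplicity one.
The latter contains $\wedge^4$ of $\SL_8$ with multiplicity one.
These constituents are therefore defined over $F$, which forces $2[D] = 0$ or $4[D] = 0$, respectively, in the Brauer group.
This is impossible, since the order of $[D]$ is the degree of $D$.
\end{proof}

\subsection{Proof of Theorem \ref{class} (1)}
Let $L$ be a Levi subgroup of $H$, and write $N(G)$ and $N(L)$ for the numbers of positive absolute roots.
Since $H$ is quasi-split, it has a maximal unipotent subgroup defined over $F$.
If $(K_m^H)$ is polynomial, Lemma \ref{key} shows that $H$ is spherical and that
\begin{equation}\label{ineq}
N(G) - N(L) \leq \rk(L).
\end{equation}
The rest of the argument takes place over $\overline{F}$.
\par

Suppose that $H$ is not reductive.
Then it lies in a maximal parabolic subgroup $P'$ with a Levi subgroup $L' \supset L$.
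By \eqref{ineq},
\[
\dim G/P' + (N(L')-N(L)) \leq \rk(L) \leq \rk(G).
\]
By \eqref{par}, we get $(G,P') = (\SL_{n+1},P_{n,1})$ up to isogeny and automorphisms, and $L = L'$.
As $L'$ acts irreducibly on the unipotent radical of $P'$, we have $H = P'$.
\par

Suppose that $H$ is reductive. We compare the two sides of \eqref{ineq} along Kr\"amer's list.
\begin{itemize}
\item
Let $G = \SL_N$.
For $\mathrm{S}(\GL_a \times \GL_b)$, the inequality is $ab \leq a+b-1$, so $\min(a,b) = 1$.
It fails for $\SL_a \times \SL_b$, and for $\SO_N$ with $N \geq 3$.
For $\Sp_{2k} \subset \SL_{2k}$, it is $k(k-1) \leq k$, which leaves the pair $(\SO_6,\SO_5)$.
For $\Sp_{2k}$ and $\Sp_{2k} \cdot \mathbb{G}_m$ in $\SL_{2k+1}$, the left hand side is $k(k+1)$, which leaves $(\SL_3,\GL_2)$.
\item
Let $G = \SO_N$ with $N \geq 7$, and work up to triality if $N=8$.
For $\SO_a \times \SO_b$, the inequality is $\lfloor ab/2 \rfloor \leq \lfloor a/2 \rfloor + \lfloor b/2 \rfloor$, so $\min(a,b)=1$.
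It fails for $\GL_{\lfloor N/2 \rfloor}$ and its derived group.
For $G_2 \subset \SO_7$, $G_2 \subset \SO_8$, $\Spin_7 \subset \SO_9$ and $\Spin_7 \times \SO_2 \subset \SO_{10}$,
the two sides are $(3,2)$, $(6,2)$, $(7,3)$ and $(11,4)$.
\item
For $G = \Sp_4$, only $\SL_2 \times \SL_2$ remains, which gives $(\SO_5,\SO_4)$.
For $\SL_3$ and $\SO_4$ in $G_2$, the two sides are $(3,2)$ and $(4,2)$.
\item
For the other types, \eqref{ineq} fails by the dimension counts in the proof of Proposition \ref{all}.
\end{itemize}
This proves Theorem \ref{class} (1).

\subsection{Proof of Theorem \ref{class} (2)}
By Theorem \ref{rat} (3), it suffices to bound $\nu(K_m^H)$.
By \eqref{index}, we are free to change the isogeny class, the center and the integral model.
We take $G(\oo)$ hyperspecial.
Then $\nu(K_m^H)$ is the number of orbits of $P(\oo)G(m)$ on $G(\oo)/H(\oo)$.
\par

For $(\GL_{n+1},P_{n,1})$, the diagonal torus already has at most $(m+1)^{n+1}$ orbits on $\mathbb{P}^n(\oo/\pp^m)$.
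For $H = \GL_n \times \GL_1$, the group $K_m^H$ is conjugate to $K_{2m}^{P_{n,1}}$.
\par

In the orthogonal case, $G(\oo)/H(\oo)$ is contained in
\[
Y = \{(a,z,b) \in \oo^k \times \oo \times \oo^k \mid a \cdot b + z^2 = 1\},
\]
where $z$ is omitted if the dimension is even.
The $G(m)$-orbits on $Y$ contain balls of radius $\gg q^{-m}$.
Setting the very small coordinates $b_i$ equal to zero and rescaling,
we find in each orbit a point such that every $b_i$ is zero or has valuation at most $m+O(1)$.
The diagonal torus turns each nonzero $b_i$ into a power of $\varpi$.
This leaves $O((m+1)^k)$ values of $b$.
\par

Fix $b$. The group $P(\oo)$ contains the maps $a \mapsto a+Sb$ for integral alternating $S$.
In odd dimension, it also contains the maps
\[
(a,z) \mapsto (a-(2z+u \cdot b)u,\; z+u \cdot b), \qquad u \in \oo^k.
\]
If $b$ is primitive, these maps act transitively on the points of $Y$ above $b$.
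If not, then the dimension is odd and $z$ is a unit.
By Hensel's lemma, the second kind of map can then change $a$ by any element of $4\varpi\oo^k$.
Since $(a,b)$ determines $z$ up to sign, the number of orbits above $b$ is bounded.
Hence $\nu(K_m^H) \ll (m+1)^k$.

\subsection{Proof of Lemma \ref{key}}\label{sec.key}
Fix a metric on the compact manifold $\XX(F)$ by means of a finite atlas.
Then $G(\oo)$ acts by uniformly Lipschitz maps, and $G(m)$ moves each point by $O(q^{-m})$.
Below, $c$ denotes various constants independent of $m$, $k$ and $j$.
\par

Assume (a).
By Rosenlicht's theorem, there is a non-constant $H$-invariant rational function $f$ on $\XX$, which we can take over $F$.
On some compact open subset of $\XX(F)$, it is regular and submersive.
For large $m$, its values at two points of this subset in the same $K_m^H$-orbit are congruent modulo $\pp^{m-c}$.
Hence $\nu(K_m^H) \gg q^m$.
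\par

Assume (b).
By Borel's fixed point theorem for split solvable groups, $U$ fixes a point $x \in \XX(F)$.
Its stabilizer $S$ in $H$ is solvable.
Write $S^0 = T \ltimes U_S$ with a torus $T$ and a unipotent group $U_S \supset U$.
Let $\hh$ be the Lie algebra of $H$.
The group $S$ acts on the normal space $\NN = T_x\XX/\hh x$, and
\begin{equation}\label{normal}
\dim\NN = \dim\XX - \dim H + \dim U_S + \dim T > \dim T.
\end{equation}
Fix an $S(\oo)$-stable lattice $\NN_0 \subset \NN$.
\par

We first linearize the problem.
Identify a neighborhood of $x$ with a ball in $T_x\XX$ by a chart whose differential is the identity,
and identify $\NN$ with a complement of $\hh x$.
Let $k$ be large. Suppose that $v,v' \in \varpi^k\NN_0$ satisfy $v' \in G(2k)hv$ with $h \in H(\oo)$.
Then $hx$ is within $O(q^{-k})$ of $x$.
The orbit map $H(\oo)/S(\oo) \rightarrow \XX(F)$ is an injective immersion of a compact manifold.
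So we can write $h = \exp(\xi)s$ with $s \in S(\oo)$ and $\xi \in \hh$ of size $O(q^{-k})$.
Taylor expansion gives
\[
v' = \xi x + ds_x(v) + O(q^{-2k}).
\]
Projecting to $\NN$, we get $v' \equiv s \cdot v \bmod \varpi^{2k-c}\NN_0$. Therefore
\begin{equation}\label{linear}
\nu(K_{2k}^H) \geq \left| S(\oo) \bs (\NN_0/\varpi^{k-c}\NN_0) \right|.
\end{equation}
\par

Next we remove the unipotent part.
At the cost of a constant factor, we may replace $S(\oo)$ by $S^0(\oo)$.
Its elements have the form $tu$, with $t$ in the maximal compact subgroup $T_0$ of $T(F)$ and $u$ in a fixed compact subset of $U_S(F)$.
Choose a $T$-stable decomposition $\NN = \NN_1 \oplus \dots \oplus \NN_e$ such that
$(u-1)\NN_i \subset \bigoplus_{i'<i}\NN_{i'}$ for $u \in U_S$.
Choose $T_0$-stable lattices $\Lambda_i \subset \NN_i \cap \NN_0$, and put $\Lambda = \bigoplus_i\Lambda_i$.
For a large integer $j$ and $v = (v_i) \in \Lambda$, set
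\[
w(v) = \sum_{i=1}^e \varpi^{(i-1)j}v_i \in \NN_0.
\]
The $i$-th component of $u \cdot w(v)$ is $\varpi^{(i-1)j}v_i + O(q^{-ij})$.
So if $tu \cdot w(v) \equiv w(v') \bmod \varpi^{ej}\NN_0$, then $tv \equiv v' \bmod \varpi^{j-c}\Lambda$.
The image of $T_0$ in $\GL(\Lambda/\varpi^{j-c}\Lambda)$ has order $O(q^{j\dim T})$.
It follows from \eqref{normal} that
\[
\left| S(\oo) \bs (\NN_0/\varpi^{ej}\NN_0) \right| \gg q^{j(\dim\NN-\dim T)} \geq q^j.
\]
Together with \eqref{linear}, this shows that $H$ is exponential. Lemma \ref{key} is proven.

\section{Arbitrary compact open subgroups}\label{sec.gap}
It remains to prove Theorem \ref{gap}.
In Sections \ref{sec.res} and \ref{sec.unif}, $G$ is a simply connected Chevalley group of one of the types in Theorem \ref{gap} (2),
embedded in $\GL_d$ over $\Z$.

\subsection{Subgroups defined over $\Q_p$}\label{sec.res}
Put $G' = \Res_{F/\Q_p}G$.
For an algebraic $\Q_p$-subgroup $H \subset G'$, we write $H_0 = H(\Q_p) \cap G(\oo)$ and $K_m^H = H_0G(m)$.
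The word ``exponential'' has the same meaning as before.

\begin{thm}[{\cite[Theorem 2.2]{FL}}]\label{FL}
There are $J \geq 1$ and $\ep > 0$ with the following property.
Let $K$ be an open subgroup of $G(\oo)$, and let $n$ be minimal with $G(n) \subset K$.
Then there is a proper connected $\Q_p$-subgroup $H \subset G'$ such that
$K \cap K^H_{\lfloor \ep n \rfloor}$ has index at most $J$ in $K$.
\end{thm}

In \cite{FL}, this is stated for simply connected semisimple groups over $\Q$.
We have applied it to $\Res_{k/\Q}G$, where $k$ is a number field with $k \otimes \Q_p \cong F$.

\begin{lem}\label{res}
Every proper connected $\Q_p$-subgroup $H \subset G'$ is exponential.
\end{lem}
\begin{proof}
If $H(\Q_p)$ is not Zariski dense in the $F$-group $G$, apply Proposition \ref{all} to its closure.
Otherwise, over $\overline{\Q}_p$, the group $H$ surjects onto each simple factor of $G'$.
By Goursat's lemma, it is a product of diagonally embedded copies of $G$.
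The Galois group permutes the factors of $G'$ transitively, so all the diagonals have the same length $k \geq 2$.
If $k \geq 3$, then $H$ is not spherical, since $\dim G < 3\dim\XX$.
\par

If $k=2$, then $\dim H$ exceeds the dimension of the flag variety of $G'$ by exactly $\rk(H)$.
The group $H$ is almost $\Q_p$-simple and not of type $A$, so it has a proper parabolic $\Q_p$-subgroup.
By \eqref{par}, applied to each factor, its unipotent radical has dimension greater than $\rk(H)$.
In both cases, Lemma \ref{key} applies to $H \subset G'$.
\end{proof}

\subsection{Uniformity}\label{sec.unif}
The subgroup $H$ in Theorem \ref{FL} varies with $K$, so we need the following stronger statement.

\begin{prop}\label{unif}
There is $\delta > 0$ such that $\nu(K_m^H) \gg q^{\delta m}$ uniformly in $m$
and in the proper connected $\Q_p$-subgroup $H \subset G'$.
\end{prop}
\begin{proof}
We may assume that $H$ is maximal among such subgroups.
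If it is not reductive, then it is parabolic, and so it is $G(\oo)$-conjugate to a standard one.
These finitely many cases follow from Lemma \ref{res}.
\par

If $H$ is reductive, then it is a maximal torus or the identity component of the normalizer of its derived group.
Semisimple subgroups form finitely many geometric conjugacy classes \cite{Ri},
and each geometric class of subgroups contains finitely many rational classes \cite[III.4]{Se}.
Hence $H = gLg^{-1}$, where $g \in G(F)$ and $L$ belongs to a fixed finite set.
The group $L(\Q_p)$ has finitely many conjugacy classes of maximal compact subgroups.
So after multiplying $g$ on the right by an element of $L(\Q_p)$, the group
\[
D = H_0 \cap gL_0g^{-1}
\]
has bounded index in $H_0$.
By \eqref{index}, it suffices to bound $\nu(DG(m))$ from below.
\par

Write $g = k\lambda(\varpi)k'$ with $k,k' \in G(\oo)$ and a dominant cocharacter $\lambda$.
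Let $\alpha$ be a simple root for which $a = \langle \alpha,\lambda \rangle$ is largest.
There is an integer $C \geq 1$, depending only on $G$, such that $g^{-1}G(m)g \subset G(m-Ca)$ for $m \geq Ca$.
If $a \leq m/2C$, it follows that
\[
g^{-1}DG(m)g \subset K^L_{\lfloor m/2 \rfloor}.
\]
\par

Suppose that $a > m/2C$.
The group $k^{-1}Dk$ is contained in $G(\oo) \cap \lambda(\varpi)G(\oo)\lambda(\varpi)^{-1}$.
This intersection is generated by the integral points of the maximal torus and by the root subgroups
$U_\beta(\pp^{\max(0,\langle\beta,\lambda\rangle)})$.
Let $P'$ be the maximal parabolic subgroup whose roots are those in which $\alpha$ has coefficient at most $0$.
Every other root $\beta$ satisfies $\langle\beta,\lambda\rangle \geq a$. Hence
\[
k^{-1}DG(m)k \subset K^{P'}_{\lfloor m/2C \rfloor}.
\]
In either case, we conclude by Lemma \ref{res} for the finitely many groups $L$ and $P'$.
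\end{proof}

\subsection{Proof of Theorem \ref{gap}}
Assume (2).
The simply connected cover of $G$ has finite kernel and cokernel on $F$-points.
So by \eqref{index}, we may assume that $G$ is simply connected.
There are finitely many conjugacy classes of maximal compact subgroups.
After conjugating $K$ and passing to a subgroup of bounded index, we may thus assume that $K \subset G(\oo)$.
Take $n$ and $H$ as in Theorem \ref{FL}.
By \eqref{index} and Proposition \ref{unif},
\[
\nu(K) \geq J^{-1}\nu(K^H_{\lfloor \ep n \rfloor}) \gg q^{\delta\ep n}.
\]
Since $\vol(K)^{-1} \leq \vol(G(n))^{-1} \ll q^{n\dim G}$, we obtain (1).
\par

Assume that (2) fails.
For a proper subgroup $H$, we have $\vol(K_m^H) \ll q^{-m}$, so it is enough to find one polynomial tower $(K_m^H)$.
In types $A$, $B$ and $D$, which include $C_1$ and $C_2$, it is provided by Theorem \ref{class} (2).
\par

Finally, let $G = G_2$ be the automorphism group of the split octonion algebra.
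This algebra contains the quaternion division algebra over $F$, whose stabilizer $H$ is anisotropic of dimension $6 = \dim\XX$.
For $x \in \XX(F)$, the identity component of the stabilizer of $x$ in $H$ lies in a split Borel subgroup.
It is therefore split solvable, and so it is trivial because $H$ is anisotropic.
Hence every $H(\oo)$-orbit on the compact space $\XX(F)$ is open, and $\nu(K_m^H)$ is bounded.
This finishes the proof of Theorem \ref{gap}.

\begin{thebibliography}{99}

\bibitem{AL}
A.~O.~L.~Atkin and J.~Lehner,
\emph{Hecke operators on $\Gamma_0(m)$}, Math. Ann. {\bf 185} (1970).

\bibitem{At}
H.~Atobe,
\emph{Local newforms for generic representations of unramified even unitary groups I: Even conductor case}, arXiv:2307.08174.

\bibitem{AOY}
H.~Atobe, M.~Oi and S.~Yasuda,
\emph{Local newforms for generic representations of unramified odd unitary groups and the fundamental lemma}, Duke Math. J. {\bf 173} (2024).

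\bibitem{Ca}
W.~Casselman,
\emph{On some results of Atkin and Lehner}, Math. Ann. {\bf 201} (1973).

\bibitem{Ch1}
Y.~Cheng,
\emph{Local newforms for generic representations of unramified $\U_{2n+1}$ and Rankin--Selberg integrals}, arXiv:2207.02118.

\bibitem{Ch2}
Y.~Cheng,
\emph{Local newforms for generic representations of $p$-adic $\SO_{2n+1}$: Uniqueness}, arXiv:2510.03068;
\emph{Reduction} (with an appendix by C.-H.~Lo), arXiv:2605.15678.

\bibitem{Cl1}
R.~Cluckers,
\emph{Presburger sets and $p$-minimal fields}, J. Symbolic Logic {\bf 68} (2003).

\bibitem{Cl2}
R.~Cluckers,
\emph{Analytic $p$-adic cell decomposition and integrals}, Trans. Amer. Math. Soc. {\bf 356} (2004).

\bibitem{CGH}
R.~Cluckers, J.~Gordon and I.~Halupczok,
\emph{Integrability of oscillatory functions on local fields: transfer principles}, Duke Math. J. {\bf 163} (2014).

\bibitem{D}
J.~Denef,
\emph{The rationality of the Poincar\'e series associated to the $p$-adic points on a variety}, Invent. Math. {\bf 77} (1984).

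\bibitem{DD}
J.~Denef and L.~van den Dries,
\emph{$p$-adic and real subanalytic sets}, Ann. of Math. {\bf 128} (1988).

\bibitem{FL}
T.~Finis and E.~Lapid,
\emph{An approximation principle for congruence subgroups}, J. Eur. Math. Soc. {\bf 20} (2018).

\bibitem{G}
B.~H.~Gross,
\emph{On the Langlands correspondence for symplectic motives}, Izv. Math. {\bf 80} (2016).

\bibitem{HV}
G.~Henniart and M.-F.~Vign\'eras,
\emph{Representations of $\GL_n(D)$ near the identity}, Proc. Lond. Math. Soc. {\bf 129} (2024).

\bibitem{JPSS}
H.~Jacquet, I.~I.~Piatetski-Shapiro and J.~Shalika,
\emph{Conducteur des repr\'esentations du groupe lin\'eaire}, Math. Ann. {\bf 256} (1981).

\bibitem{KK}
S.~Kionke and B.~Klopsch,
\emph{Zeta functions associated to admissible representations of compact $p$-adic Lie groups}, Trans. Amer. Math. Soc. {\bf 372} (2019).

\bibitem{KO}
T.~Kobayashi and T.~Oshima,
\emph{Finite multiplicity theorems for induction and restriction}, Adv. Math. {\bf 248} (2013).

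\bibitem{Kr1}
M.~Kr\"amer,
\emph{Multiplicity free subgroups of compact connected Lie groups}, Arch. Math. {\bf 27} (1976).

\bibitem{Kr2}
M.~Kr\"amer,
\emph{Sph\"arische Untergruppen in kompakten zusammenh\"angenden Liegruppen}, Compositio Math. {\bf 38} (1979).

\bibitem{LR}
J.~Lansky and A.~Raghuram,
\emph{On the correspondence of representations between $\GL(n)$ and division algebras}, Proc. Amer. Math. Soc. {\bf 131} (2003).

\bibitem{MS1}
R.~Meyer and M.~Solleveld,
\emph{Resolutions for representations of reductive $p$-adic groups via their buildings}, J. Reine Angew. Math. {\bf 647} (2010).

\bibitem{MS2}
R.~Meyer and M.~Solleveld,
\emph{Characters and growth of admissible representations of reductive $p$-adic groups}, J. Inst. Math. Jussieu {\bf 11} (2012).

\bibitem{OPV}
U.~Onn, A.~Prasad and L.~Vaserstein,
\emph{A note on Bruhat decomposition of $\GL(n)$ over local principal ideal rings}, Comm. Algebra {\bf 34} (2006).

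\bibitem{Pas}
J.~Pas,
\emph{Uniform $p$-adic cell decomposition and local zeta functions}, J. Reine Angew. Math. {\bf 399} (1989).

\bibitem{Re}
M.~Reeder,
\emph{Old forms on $\GL_n$}, Amer. J. Math. {\bf 113} (1991).

\bibitem{Ri}
R.~W.~Richardson,
\emph{A rigidity theorem for subalgebras of Lie and associative algebras}, Illinois J. Math. {\bf 11} (1967).

\bibitem{RS}
B.~Roberts and R.~Schmidt,
\emph{Local newforms for $\mathrm{GSp}(4)$}, Lecture Notes in Math. {\bf 1918}, Springer, 2007.

\bibitem{SS}
P.~Schneider and U.~Stuhler,
\emph{Representation theory and sheaves on the Bruhat--Tits building}, Publ. Math. Inst. Hautes \'Etudes Sci. {\bf 85} (1997).

\bibitem{Se}
J.-P.~Serre,
\emph{Galois cohomology}, Springer, 1997.

\bibitem{Ti}
J.~Tits,
\emph{Classification of algebraic semisimple groups}, Proc. Sympos. Pure Math. {\bf 9}, Amer. Math. Soc., 1966.

\bibitem{Ts}
P.-Y.~Tsai,
\emph{On newforms for split special odd orthogonal groups}, Ph.D. thesis, Harvard University, 2013.

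\end{thebibliography}

\end{document}
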